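\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem*{remark}{Remark}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hb}{\bar{\mathcal{H}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\begin{center}
\textbf{A short proof of the description of the Rouquier blocks of $G(de,e,r)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent ABSTRACT. A theorem of Chlouveraki describes the Rouquier blocks of
$G(de,e,r)$ in terms of those of $G(de,1,r)$. We give a short proof, which uses
neither the classification of the blocks of Ariki--Koike algebras, nor Schur
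elements, nor essential hyperplanes. We also obtain the blocks in the remaining
case, where $r=2$ and $e$ is even, by a calculation with $2\times2$ matrices.

\section*{Introduction}

Lusztig's families partition the irreducible characters of a Weyl group. By work
of Gyoja \cite{Gy} and Rouquier \cite{Ro}, they are the blocks of the
Iwahori--Hecke algebra over a certain localization of $\ZZ[q]$. In this form they
make sense for the cyclotomic Hecke algebras of complex reflection groups, where
they are known as Rouquier blocks.

The plan of descending from $G(de,1,r)$ to $G(de,e,r)$ by Clifford theory is due
to Brou\'e and Kim \cite{BK} and to Kim \cite{Ki}. Chlouveraki corrected their
description of the blocks for $G(de,1,r)$ in \cite{Ch2}, and then established the
comparison theorem (\cite[Theorem 3.10]{Ch1}; see also \cite{Ch3}). It says that a
block of the Ariki--Koike algebra is still a block of the Hecke algebra of
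$G(de,e,r)$, unless it consists of a single character, in which case it breaks
into $e$ blocks with one character each. Her proof relies on the theory of
essential hyperplanes, on the formulas for the Schur elements, and on the
classification in \cite{Ch2}, which rests in turn on the block theorem of Lyle and
Mathas \cite{LM}. There are analogues for Calogero--Moser families, by Bellamy
\cite{Be}, and for blocks over a field, by Wada \cite{Wa}, who also uses \cite{LM}.

We prove the comparison theorem (Theorem \ref{main}) without determining the blocks
of either algebra. The only facts quoted about Ariki--Koike algebras are their
basis, cellularity and seminormal form (Theorem \ref{AK}). The idea is the
following. If a block breaks up in the subalgebra, then all its multipartitions
have a common cyclic symmetry. Let the parameters of the generator $s$ vary freely.
Two distinct multipartitions with a common symmetry cannot have the same contents
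along a hypersurface, so the idempotent of each character in the block has no pole.
Hence the block has only one character. When the remaining parameter equals $1$,
contents do not separate characters, but a few lines of linear algebra show that no
block breaks up.

The lemmas of Section 1 are standard in nature, and we include their proofs. Lemma
\ref{cycle} belongs to the Clifford theory of blocks \cite{Da}. The principle that
blocks are governed by codimension one underlies the essential hyperplanes of
\cite{Ch3}, and is developed in general by Bonnaf\'e and Rouquier \cite{BR} and by
Thiel \cite{Th}. The shift operator of Section 2 comes from Ariki \cite{Ar2}. The
simplification lies in Lemma \ref{contents} and Propositions \ref{nonzero} and
\ref{zero}.

Section 4 is not needed for Theorem \ref{main}. It recovers the description of the
blocks for $r=2$ and $e$ even \cite[Theorem 4.3 and Proposition 4.10]{Ch1}. We do
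not revisit the applications to the functions $a$ and $A$ given in \cite{Ch1}.

\section{Blocks of graded algebras}

Let $\OO$ be a Noetherian integrally closed domain of characteristic $0$, with
field of fractions $F$. All algebras are free of finite rank over their base ring.

\subsection{Generalities on blocks}

A \emph{block} of an $\OO$-algebra $A$ is a primitive idempotent of its centre
$ZA$. If $FA$ is split semisimple, we write $e_\chi$ for the block of $FA$ attached
to an irreducible character $\chi$. Each block $b$ of $A$ is a sum of some of the
$e_\chi$, and we say that $b$ \emph{contains} these characters.

\begin{lemma}\label{lift}
Let $R$ be a power series ring over $\OO$ in finitely many variables, $I$ the ideal
they generate, and $\mathbf A$ an $R$-algebra. Every central idempotent of
$\mathbf A/I\mathbf A$ lifts to a central idempotent of $\mathbf A$.
\end{lemma}

\begin{proof}
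By completeness it lifts to an idempotent $f$. The module $M=f\mathbf A(1-f)$ lies
in $I\mathbf A$, so $M=IM$, and $M=0$ by Nakayama's lemma. Likewise
$(1-f)\mathbf Af=0$. Thus $f$ is central.
\end{proof}

We need one property of a \emph{cellular} algebra \cite[\S1]{GL}. It has a chain of
two-sided ideals in which each successive quotient is a module of square matrices
$M_N(\OO)$, with product $X*Y=X\Phi Y$ for some $\Phi\in M_N(\OO)$.

\begin{lemma}\label{matrix}
Let $A$ be cellular, with $FA$ split semisimple. If $e_\chi\in A$, then $e_\chi A$
is isomorphic to a matrix algebra $M_N(\OO)$.
\end{lemma}

\begin{proof}
If the product $*$ has an identity, then $\Phi$ is invertible and $X\mapsto X\Phi$
is an isomorphism onto the usual matrix algebra. Over $F$ every quotient of the
chain has an identity, so these quotients are the simple factors of $FA$. Hence
$e_\chi$ acts as $1$ on one quotient and as $0$ on the others, and $e_\chi A$ is
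isomorphic to the former. That quotient therefore has an identity over $\OO$.
\end{proof}

\subsection{Algebras graded by a cyclic group}

\begin{assumptions}\label{ass}
The ring $\OO$ contains a primitive $e$-th root of unity $\zeta_e$, and no prime
number is invertible in $\OO$. The algebra $A=\bigoplus_{i\in\ZZ/e\ZZ}A_i$ is
graded, $A_1$ contains a unit $s$, and $FA$ is split semisimple.
\end{assumptions}

Let $\sigma$ be the automorphism of $A$ which acts on $A_i$ by $\zeta_e^i$. Its
fixed subalgebra is $\bar A:=A_0$, and $A_i=\bar As^i$.

\begin{lemma}\label{degree}
Every central idempotent $b$ of $A$ lies in $\bar A$.
\end{lemma}

\begin{proof}
Let $\rho$ be an element of $\langle\sigma\rangle$ whose order is a power of a
prime $p$, and let $\pp$ be a maximal ideal containing $p$. Roots of unity of
$p$-power order are congruent to $1$ modulo $\pp$, so $\rho(b)\equiv b$ modulo
$\pp A$. The idempotents $b(1-\rho(b))$ and $\rho(b)(1-b)$ then lie in $\pp A$,
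hence in $\bigcap_k\pp^kA=0$. So $\rho(b)=b$. Such elements $\rho$ generate
$\langle\sigma\rangle$.
\end{proof}

\begin{lemma}\label{cycle}
Let $b$ be a block of $A$ which is not a block of $\bar A$. Then there are a prime
$p\mid e$ and orthogonal idempotents $f_i\in Z\bar A$, $i\in\ZZ/p\ZZ$, such that
\[
b=\sum_i f_i\qquad\text{and}\qquad sf_is^{-1}=f_{i+1}.
\]
Moreover, $\chi\circ\sigma^{e/p}=\chi$ for every character $\chi$ in $b$.
\end{lemma}

\begin{proof}
By Lemma \ref{degree}, $b$ is a sum of blocks of $\bar A$. Let $\bar b$ be one of
them. The sum of its orbit under conjugation by $s$ is central in $A$, so it equals
$b$. The length $k$ of this orbit is greater than $1$, and it divides $e$ because
$s^e\in\bar A$. Choose a prime $p\mid k$, and let $f_i$ be the sum of the
$s^j\bar bs^{-j}$ with $0\le j<k$ and $j\equiv i \pmod p$.

Put $\zeta_p=\zeta_e^{e/p}$. The element $z=\sum_i\zeta_p^if_i$ is a unit of $bA$,
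commutes with $\bar A$, and satisfies $zs=\zeta_psz$. So $\sigma^{e/p}$ acts on
$bA$ as conjugation by $z$, and fixes its characters.
\end{proof}

\section{Hecke algebras of the infinite series}

\subsection{Ariki--Koike algebras}

Let $\ell\ge1$ and $r\ge2$. Let $R$ be a domain, and let $x$ and $u_a$
$(a\in\ZZ/\ell\ZZ)$ be units of $R$. The \emph{Ariki--Koike algebra} with these
parameters has generators $s,t_1,\dots,t_{r-1}$ and relations
\begin{gather*}
st_1st_1=t_1st_1s,\qquad st_i=t_is\ \ (i>1),\qquad t_it_j=t_jt_i\ \ (|i-j|>1),\\
t_it_{i+1}t_i=t_{i+1}t_it_{i+1},\qquad (t_i-x)(t_i+1)=0,\qquad
\textstyle\prod_a(s-u_a)=0.
\end{gather*}
Put $L_1=s$ and $L_{i+1}=x^{-1}t_iL_it_i$. For $w\in\mathfrak S_r$, let $t_w$ be
the product of the $t_i$ along a reduced expression of $w$.

An \emph{$\ell$-partition} of $r$ is a family
$\lambda=(\lambda^{(a)})_{a\in\ZZ/\ell\ZZ}$ of partitions of total size $r$. The
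box in row $j$ and column $k$ of $\lambda^{(a)}$ has \emph{content} $u_ax^{k-j}$.
For a standard tableau $T$ of shape $\lambda$, let $c_T(i)$ be the content of the
box occupied by $i$.

\begin{theorem}[\cite{AK,Ar1} for (1) and (3); \cite{GL,DJM} for (2)]\label{AK}\
\begin{enumerate}[(1)]
\item The $L_i$ commute, $t_i$ commutes with $L_j$ for $j\ne i,i+1$, and symmetric
polynomials in the $L_i$ are central. The elements $L_1^{k_1}\cdots L_r^{k_r}t_w$,
with $0\le k_i<\ell$ and $w\in\mathfrak S_r$, form a basis.
\item The algebra is cellular.
\item Suppose that $R$ is a field of characteristic $0$, that $x$ is either $1$ or
not a root of unity, and that $u_a\ne x^hu_{a'}$ for all $a\ne a'$ and $h\in\ZZ$.
Then the algebra is split semisimple, and its simple modules $V_\lambda$ are
indexed by the $\ell$-partitions of $r$. The module $V_\lambda$ has a basis $(v_T)$
indexed by the standard tableaux of shape $\lambda$, with
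\[
L_iv_T=c_T(i)v_T,\qquad t_iv_T=\alpha v_T+(1+\alpha)v_{T'},\qquad
\alpha=\frac{x-1}{1-c_T(i)/c_T(i+1)}.
\]
Here $T'$ is $T$ with $i$ and $i+1$ exchanged, and $v_{T'}=0$ if $T'$ is not
standard. When $x=1$, the fraction $\alpha$ is simplified as a function of $x$
before it is evaluated.
\end{enumerate}
\end{theorem}

\subsection{Cyclotomic Hecke algebras of $G(de,e,r)$}

Let $\ell=de$, $\zeta_m=\exp(2\pi i/m)$ and $K=\mathbb Q(\zeta_{de})$. From now on
$F=K(q)$, and $\OO$ is the \emph{Rouquier ring}
\[
\OO=\ZZ_K[\,q,\ q^{-1},\ (q^k-1)^{-1}\ (k\ge1)\,].
\]
It is a regular Noetherian domain in which no prime number is invertible. Blocks
over $\OO$ are called \emph{Rouquier blocks}.

Fix integers $n$ and $m_a$ $(a\in\ZZ/\ell\ZZ)$ with $m_{a+d}=m_a$. Let $\HH$ be the
Ariki--Koike algebra over $\OO$ with parameters
\[
x=q^{en},\qquad u_a=\zeta_{de}^{\,a}q^{m_a},
\]
and let $\Hb$ be the subalgebra generated by
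$s^e,\ s^{-1}t_1s,\ t_1,\dots,t_{r-1}$. Theorem \ref{AK}(3) applies to $F\HH$, and
we write $\chi_\lambda$ and $e_\lambda$ for the character and the idempotent of
$V_\lambda$.

\begin{remark}
These are the algebras of \cite[\S3.3]{Ch1}. If $r>2$ or $e$ is odd, the algebras
$\Hb$ are the cyclotomic Hecke algebras of $G(de,e,r)$, with $q$ replaced by $q^e$
\cite{Ar2}. Adjoining a root of $q$ does not change the blocks of a split algebra,
since the new Rouquier ring is integral over the old one, which is integrally
closed.
\end{remark}

As $u_{a+d}=\zeta_eu_a$, the product $\prod_a(s-u_a)$ is a polynomial in $s^e$. So
$\HH$ is graded by $\ZZ/e\ZZ$, with $\deg s=1$ and $\deg t_i=0$, and it satisfies
Assumptions \ref{ass}. Its part of degree $0$ is $\Hb$. Indeed, $\Hb$ contains
$L_1^e$, the element $L_1^{-1}L_2=x^{-1}(s^{-1}t_1s)t_1$ and, inductively,
$L_1^{-1}L_{i+1}=x^{-1}t_i(L_1^{-1}L_i)t_i$ for $i\ge2$. Hence it contains all the
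basis elements with $e\mid k_1+\dots+k_r$.

Let $\tau$ be the operation on $\ell$-partitions and tableaux which moves each
component from position $a$ to position $a+d$. An $\ell$-partition fixed by $\tau$
is called \emph{$d$-stuttering}. Since $\tau$ multiplies every content by
$\zeta_e$, the linear bijection
\[
\theta:V_\lambda\to V_{\tau\lambda},\qquad v_T\mapsto v_{\tau T},
\]
commutes with the $t_i$ and satisfies $s\theta=\zeta_e\theta s$. Therefore
\begin{equation}\label{shift}
\theta^{-1}h\theta=\sigma(h)\ \text{ on }V_\lambda\quad(h\in F\HH),
\qquad\text{and}\qquad \chi_{\tau\lambda}=\chi_\lambda\circ\sigma .
\end{equation}

\section{Rouquier blocks for $G(de,e,r)$}

\subsection{The case $n\ne0$}

We keep $x=q^{en}$ and replace the $u_a$ by indeterminates $U_a$. Contents are then
elements $U_ax^h$ of the ring $S=\OO[U_a^{\pm1}: a\in\ZZ/\ell\ZZ]$.

\begin{lemma}\label{contents}
Suppose that $n\neq0$. Let $\lambda\ne\mu$ be $\ell$-partitions of $r$, both fixed
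by $\tau^k$ for some $0<k<e$. Then their multisets of contents are different modulo
every prime ideal $P$ of $S$ of height at most $1$.
\end{lemma}

\begin{proof}
For $c\in\ZZ/\ell\ZZ$, let $U_cg_c$ be the sum of the contents of $\lambda^{(c)}$
minus the sum of the contents of $\mu^{(c)}$. Then $g_c\in\ZZ[x^{\pm1}]$ and
$g_{c+kd}=g_c$. Since $x$ is transcendental and a partition is determined by the
lengths of its diagonals, $g_c=0$ only if $\lambda^{(c)}=\mu^{(c)}$. So the $g_c$
are not all zero, and the two multisets are different in $S$.

Suppose that they agree modulo $P$. Then two distinct contents are congruent, so
$P$ contains a non-zero element $U_a-x^hU_{a'}$. We have $a\ne a'$, because $1-x^h$
is a unit of $\OO$ for $h\ne0$. This element generates a prime ideal, which must be
$P$. Now $\sum_cU_cg_c\in P$, so this sum vanishes when we put $U_a=x^hU_{a'}$.
That is,
\[
g_c=0\quad(c\ne a,a'),\qquad g_{a'}=-x^hg_a.
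\]
It follows that $g_a\ne0$. Then $g_{a+kd}=g_a\neq0$ forces $a+kd=a'$, and we obtain
$(1+x^h)g_a=0$. This is impossible.
\end{proof}

\begin{proposition}\label{nonzero}
Suppose that $n\ne0$ and $0<k<e$. If $\tau^k$ fixes all the $\ell$-partitions in a
block $b$ of $\HH$, then $b$ contains only one character.
\end{proposition}

\begin{proof}
Let $R=\OO[[U_a-u_a:a\in\ZZ/\ell\ZZ]]$ be the completion of $S$ at the ideal
generated by the $U_a-u_a$, and let $I$ be the ideal that they generate in $R$. The
ring $R$ is a regular Noetherian domain, flat over $S$. Let $\mathbf H$ be the
Ariki--Koike algebra over $R$ with parameters $x$ and $U_a$, so that
$\mathbf H/I\mathbf H=\HH$. Over the field of fractions of $R$ it has simple
modules $\mathbf V_\mu$, with idempotents $\mathbf e_\mu$ and central characters
$\omega_\mu$. The matrices of $\mathbf V_\mu$ have entries in the localization
$R_I$, and reduce to those of $V_\mu$. Thus a central idempotent of $\mathbf H$
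acts on $\mathbf V_\mu$ by the same scalar, $0$ or $1$, as its image does on
$V_\mu$. Write $b=\sum_{\mu\in B}e_\mu$. Lemma \ref{lift} now shows that
\[
\mathbf b:=\sum_{\mu\in B}\mathbf e_\mu\in\mathbf H.
\]

Fix $\lambda\in B$ and a prime ideal $Q$ of $R$ of height $1$. By going-down for
flat extensions, $Q\cap S$ has height at most $1$. By Lemma \ref{contents}, for
each $\mu\in B\setminus\{\lambda\}$ some elementary symmetric polynomial takes
different values modulo $Q$ on the contents of $\lambda$ and of $\mu$. Evaluating
it at $L_1,\dots,L_r$ gives a central element $z_\mu\in\mathbf H$ with
$\omega_\lambda(z_\mu)-\omega_\mu(z_\mu)\in R\setminus Q$. Hence
\[
\mathbf e_\lambda=\mathbf b\prod_{\mu\in B\setminus\{\lambda\}}
\frac{z_\mu-\omega_\mu(z_\mu)}{\omega_\lambda(z_\mu)-\omega_\mu(z_\mu)}
\ \in\ R_Q\mathbf H .
\]
As $R$ is Noetherian and integrally closed, it is the intersection of these rings
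$R_Q$. Since $\mathbf H$ is free, we get $\mathbf e_\lambda\in\mathbf H$. Reducing
modulo $I$ gives $e_\lambda\in\HH$, so $b=e_\lambda$.
\end{proof}

\subsection{The case $n=0$}

\begin{proposition}\label{zero}
If $n=0$, then every block $b$ of $\HH$ is a block of $\Hb$.
\end{proposition}

\begin{proof}
Suppose not, and take $p$ and the $f_i$ as in Lemma \ref{cycle}. Let $\pp$ be a
maximal ideal of $\OO$ containing $p$, and let $D$ be a simple module for the
non-zero algebra $b\HH/\pp b\HH$. Since $x=1$, we have $t_i^2=1$, and conjugation
by $t_i$ permutes $L_1,\dots,L_r$. These are commuting conjugates of $s$, so their
eigenvalues lie in $\OO/\pp$ and they have a common eigenvector in $D$. The common
eigenvectors span a submodule, which must be $D$. Thus $s$ is diagonalizable on $D$.

In characteristic $p$, distinct eigenvalues have distinct $p$-th powers. So $s$
acts on $D$ as a polynomial in $s^p$. But $s^p$ commutes with the $f_i$. Hence, on
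$D$, we have $f_i=sf_is^{-1}=f_{i+1}$, and so $f_i=f_if_{i+1}=0$ for all $i$. This
contradicts $bD=D$.
\end{proof}

\subsection{The comparison theorem}

\begin{theorem}[{\cite[Theorem 3.10]{Ch1}}]\label{main}
Let $b$ be a Rouquier block of $\HH$.
\begin{enumerate}[(1)]
\item If $b$ contains a single character $\chi_\lambda$, then $\lambda$ is
$d$-stuttering, and the restriction of $\chi_\lambda$ to $F\Hb$ is a sum of $e$
distinct absolutely irreducible characters. Each of them forms a Rouquier block of
$\Hb$ on its own.
\item Otherwise, the idempotent $b$ is also a Rouquier block of $\Hb$.
\end{enumerate}
Every Rouquier block of $\Hb$ arises in this way from exactly one $b$.
\end{theorem}

\begin{proof}
(1) Here $b=e_\lambda$. This element is fixed by $\sigma$ (Lemma \ref{degree}), so
$\tau\lambda=\lambda$ by \eqref{shift}. Thus $\theta$ is an automorphism of
$V_\lambda$ with $\theta^e=1$. Let $W_j$ be its $\zeta_e^j$-eigenspace, and
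$\varepsilon_j$ the corresponding projector. By \eqref{shift}, an element of degree
$i$ maps $W_j$ into $W_{j-i}$. In particular $s$ permutes the $W_j$ cyclically, so
all $e$ of them are non-zero. Also by \eqref{shift}, $bF\Hb$ is the centralizer of
$\theta$ in $bF\HH=\End_F(V_\lambda)$, that is,
\[
bF\Hb=\prod_{j\in\ZZ/e\ZZ}\End_F(W_j).
\]
So the $W_j$ afford $e$ distinct absolutely irreducible characters, with
idempotents $\varepsilon_j$. It remains to see that $\varepsilon_j\in\HH$.

Let $h\in b\HH$ be homogeneous. If its degree is not $0$, then
$\tr(\varepsilon_jh)=0$. If its degree is $0$, then $\tr(\varepsilon_jh)$ is a sum
of eigenvalues of $h$. It is then integral over $\OO$, so it lies in $\OO$.
Therefore $\tr(\varepsilon_j\,b\HH)\subseteq\OO$. By Lemma \ref{matrix},
$b\HH\cong M_N(\OO)$, and taking for $h$ the matrix units shows that
$\varepsilon_j\in b\HH$.

(2) Suppose that $b$ is not a block of $\Hb$. Then $n\ne0$ by Proposition
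\ref{zero}. By Lemma \ref{cycle} and \eqref{shift}, there is a prime $p\mid e$ such
that $\tau^{e/p}$ fixes every $\ell$-partition in $b$. By Proposition
\ref{nonzero}, $b$ contains a single character.

The last assertion holds because the blocks of $\HH$ are orthogonal with sum $1$.
\end{proof}

\section{Rouquier blocks for $G(de,e,2)$, $e$ even}

In this section $\HH$ and $\Hb$ denote new algebras. We take
$K=\mathbb Q(\zeta_{2d})$, and replace $q$ by $q^{1/2}$ in the definitions of $\OO$
and $F$.

\subsection{Rouquier blocks for $G(2d,2,2)$}

Fix integers $a_i,b_j,c_k$, where $i,j\in\{0,1\}$ and $k\in\ZZ/d\ZZ$, and put
$x_i=(-1)^iq^{a_i}$, $y_j=(-1)^jq^{b_j}$, $z_k=\zeta_d^kq^{c_k}$. The cyclotomic
Hecke algebra $\HH$ of $G(2d,2,2)$ has generators $s,t,u$ and relations
\[
stu=tus=ust,\qquad \textstyle\prod_i(s-x_i)=\prod_j(t-y_j)=\prod_k(u-z_k)=0.
\]
We quote the following facts \cite{BMR,Ma}. The algebra $\HH$ is free of rank
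$4d^2$, and $F\HH$ is split semisimple. Its irreducible characters are the linear
characters $\chi_{ijk}:(s,t,u)\mapsto(x_i,y_j,z_k)$ and, for each pair $\{k,l\}$
with $k\ne l$, two characters $\chi_{kl}^\pm$ of degree $2$. In the latter, $s,t,u$
have eigenvalues $\{x_0,x_1\}$, $\{y_0,y_1\}$, $\{z_k,z_l\}$, and the central
element $stu$ acts by $\pm\sqrt{x_0x_1y_0y_1z_kz_l}$.

Call $k\ne l$ \emph{adjacent} if $\zeta_d^k-\zeta_d^l$ is not a unit of $\ZZ_K$.

\begin{theorem}[{cf.\ \cite[Theorem 4.3]{Ch1}}]\label{ranktwo}
The Rouquier blocks of $\HH$ are the classes of the equivalence relation generated
by:
\begin{enumerate}[(1)]
\item $\chi_{kl}^+\sim\chi_{kl}^-$;
\item $\chi_{0jk}\sim\chi_{1jk}$ if $a_0=a_1$, and $\chi_{i0k}\sim\chi_{i1k}$ if
$b_0=b_1$;
\item $\chi_{ijk}\sim\chi_{ijl}$ and $\chi_{km}^+\sim\chi_{lm}^+$ $(m\ne k,l)$, if
$k,l$ are adjacent and $c_k=c_l$;
\item $\chi_{ijk}\sim\chi_{kl}^+\sim\chi_{1-i,1-j,l}$, if $k,l$ are adjacent and
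$a_i+b_j+c_k=a_{1-i}+b_{1-j}+c_l$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Brauer's description of blocks: they are the classes of the relation
generated by having a common composition factor modulo some prime $\pp$ of $\OO$ of
height $1$. To recall why, note that characters with a common factor lie in the
same block. Conversely, let $e_B$ be the sum of the $e_\chi$ over a class. A
primitive idempotent $f$ over the completion of $\OO_\pp$ acts non-trivially only
in representations whose reduction contains the simple module attached to $f$. So
$e_Bf\in\{0,f\}$. Summing over a decomposition of $1$ shows that $e_B$ is integral
at every $\pp$, whence $e_B\in\HH$.

Since $q$ has infinite order modulo $\pp$, a congruence
$\zeta q^a\equiv\zeta'q^{a'}$, with $\zeta,\zeta'$ roots of unity, means that
$a=a'$ and $\zeta\equiv\zeta'$. Changing one index at a time, we see that the
congruences between linear characters generate (2) and the first half of (3).

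By the Cayley--Hamilton theorem, the traces and determinants of two invertible
$2\times2$ matrices $s,t$, together with $\tr(st)$, determine the characteristic
polynomial of every word in $s^{\pm1},t^{\pm1}$. If $stu$ is a scalar $\omega$,
then $st=\omega u^{-1}$. So, by the Brauer--Nesbitt theorem, the composition
factors of $\chi_{kl}^\pm$ modulo $\pp$ determine, and are determined by, the
residues of $\omega$ and of $\{z_k,z_l\}$. Thus the coincidences between reductions
of characters of degree $2$ generate (1), by taking $\pp$ above $2$, and the second
half of (3).

Finally, if $\chi_{kl}^\pm$ is reducible modulo $\pp$, its factors are the
reductions of $\chi_{ijk}$ and $\chi_{1-i,1-j,l}$ for some $i,j$, and
$x_iy_jz_k\equiv x_{1-i}y_{1-j}z_l$. Conversely, if this congruence holds, then
both sides are congruent to one of the two values of $\omega$. By the previous
paragraph, the corresponding $\chi_{kl}^\pm$ has the same factors as
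$\chi_{ijk}+\chi_{1-i,1-j,l}$. This gives (4).
\end{proof}

\subsection{Rouquier blocks for $G(2e'd,2e',2)$}

Replace $d$ by $e'd$ above, and assume that $c_{k+d}=c_k$. The cyclotomic Hecke
algebras of $G(2e'd,2e',2)$, with $q$ replaced by $q^{e'}$, are the subalgebras
$\Hb\subseteq\HH$ generated by $s,t,u^{e'}$ \cite{Ar2,Ma}.

\begin{proposition}[{\cite[Proposition 4.10]{Ch1}}]
The algebras $\Hb$ and $\HH$ have the same block idempotents.
\end{proposition}

\begin{proof}
Grade $\HH$ by $\ZZ/e'\ZZ$, with $\deg u=1$ and $\deg s=\deg t=0$. The central unit
$w=stu$ has degree $1$, and $w^{e'}=(st)^{e'}u^{e'}\in\Hb$. As $u=(st)^{-1}w$, we
get $\HH=\bigoplus_{0\le i<e'}\Hb w^i$. So $\Hb$ is the part of degree $0$, and
$Z\Hb\subseteq Z\HH$. Conversely, the central idempotents of $\HH$ lie in $\Hb$ by
Lemma \ref{degree}.
\end{proof}

\end{document}
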